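# First Order Transition and Exact Exponents of a Three Dimensional Random Field Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the random field Ising model with $\pm h$ fields and interactions of large but finite range has a first order transition in every dimension $d\ge3$, whenever $h/T$ exceeds its mean field tricritical value. The spontaneous magnetization jumps from exactly zero to nearly its mean field value. The finite size scaling exponents are found exactly; in three dimensions $\beta=0$, $\eta=1/2$, $\bar\eta=1$ and $\nu=2/3$. Except possibly at isolated values of $h/T$, there is a latent heat and $\alpha=1$. The proof is a Peierls argument that needs no symmetry between the competing phases.

---

The random field Ising model (RFIM) orders at low temperature and weak field in three dimensions [1,2], but not in two [3]. How the order disappears is much less clear. For $\pm h$ fields, mean field theory gives a first order transition when $\cosh(2h/T)>2$ [4]. Rieger and Young [5] simulated the nearest neighbor model and found $\beta=0$, $\bar\eta\approx1$ and $\eta\approx1/2$, as at a first order transition, but no latent heat. Larger simulations [6] indicate a continuous transition, with $\nu=1.38(10)$ and $\eta=0.5153(9)$ for every field distribution tried. They are often read as showing that the mean field first order line does not survive in three dimensions. To our knowledge, neither the order of the transition nor its exponents have been proved for any finite range RFIM in $d\ge3$. Here we determine both when the range is large.

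Without disorder, mean field first order transitions are known to persist at large range [7]. With disorder, the existing contour proofs [1,2,8] use a symmetry that exchanges the phases, although programs for nonsymmetric phases and for Kac interactions have been outlined [9]. No symmetry relates a paramagnet to a ferromagnet. Its replacement, in steps 4 and 6 below, is the main new ingredient. We combine it with the coarse graining of Lebowitz and Penrose [10] and the multiscale estimate of Chalker and of Fisher, Fröhlich and Spencer [11], applied to free energies as in [2].

Take a periodic lattice $\Lambda$ of side $RL$ in $d\ge3$ dimensions, with $L$ a power of two and $n=(RL)^d$ sites. Distances are in the maximum norm. The Hamiltonian is
$$\mathcal H=-\tfrac12\sum_{x,y}J_{xy}\sigma_x\sigma_y-h\sum_x\tau_x\sigma_x,\qquad J_{xy}=(2R+1)^{-d}\,\mathbf 1\{|x-y|\le R\},$$
where $\sigma_x=\pm1$ and the $\tau_x$ are independent fair signs. As in [5], we vary $K=1/T$ at fixed $Y=h/T>0$. The range $R$ stays fixed as $L\to\infty$.

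With a uniform field $b$ added, the Boltzmann weight is $e^\Phi$, where $\Phi=-K\mathcal H+b\sum\sigma_x$. Thermal and disorder averages are $\langle\cdot\rangle$ and $[\cdot]$, and $\mathbb P$ is the joint law of fields and spins. The pressure $p_L=n^{-1}[\log Z]$ has a convex limit $p(K,b)$. The spontaneous magnetization is $m_s(K)=\partial_b^+p(K,0)$. We put
$$M=\frac1n\sum\sigma_x,\qquad B=\frac1n\sum J_{xy}\sigma_x\sigma_y,\qquad E=\frac{\mathcal H}n,$$
$$\chi=nK\operatorname{Var}M,\qquad\chi_{\rm dis}=n\langle M\rangle^2,\qquad\mathcal C=nK^2\operatorname{Var}E,$$
where the variances are thermal.

Mean field theory maximizes
$$f(m)=g(Km)-\tfrac12Km^2,\qquad g(u)=\tfrac12\log(2\cosh2u+2\cosh2Y).$$
A maximizer $a$ has energy $E(a)=-a^2/2-(Y/K)q(a)$, where $q(a)=\sinh2Y/(\cosh2Ka+\cosh2Y)$. For $\cosh2Y>2$ the maximizer jumps from $0$ to $\pm m_0$ at a coupling $K_0$, with latent heat $Q=E(0)-E(m_0)$. Step 1 shows that $Q>0$ if $2Y\tanh Y\le1$, and that $Q$ can vanish only at isolated $Y$.

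**Theorem 1.** *Let $d\ge3$, $\cosh2Y>2$, $K_{\max}>K_0$ and $\varepsilon>0$. For every sufficiently large $R$ there is a $K_c$ with $|K_c-K_0|\le\varepsilon$ such that*
$$m_s(K)=0\quad(K<K_c),\qquad m_s(K)\ge m_0-\varepsilon\quad(K_c\le K\le K_{\max}).$$
*The derivative $2\partial_Kp(K,0)$ jumps at $K_c$ by at least $m_0^2-\varepsilon$. For $K$ slightly below or slightly above $K_c$, the energy is within $\varepsilon$ of $E(0)$ or $E(m_0)$ respectively, with probability tending to one.*

For finite $L$ and $b=0$, call a configuration ordered if $B>m_0^2/2$. The probability of this event increases with $K$. Let $K_L$ be the coupling at which it equals $1/2$. Let $\Delta_L$ be the length of the interval on which it lies between $1/4$ and $3/4$.

**Theorem 2.** *Let $d\ge3$, $\cosh2Y>2$, and let $R$ be sufficiently large. Then $K_L\to K_c$ and $\Delta_L\asymp L^{-d/2}$. At $K_L$,*
$$[|\langle M\rangle|]\asymp1,\qquad[\chi_{\rm dis}]\asymp L^d,\qquad[\chi^j]\asymp L^{d(j-1/2)}\quad(j\ge1).$$
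*If $Q\neq0$, then also $[\mathcal C]\asymp L^{d/2}$.*

Here $\asymp$ means that the ratio stays between positive constants as $L\to\infty$. The resulting exponents are listed in Table 1. Such values were anticipated by scaling arguments for disordered first order transitions [12]. The proof takes ten steps.

**1)** We first locate the set $\mathcal M$ of maximizers of $f$. The function $-f'(m)$ is a positive multiple of
$$m(\cosh2Km+\cosh2Y)-\sinh2Km=2(\cosh^2Y-K)m+\sum_{j\ge1}\frac{(2K)^{2j}}{(2j)!}\Big(1-\frac{2K}{2j+1}\Big)m^{2j+1}.$$
The coefficients change sign at most twice. By Descartes' rule, $f'$ has at most two positive zeros, counted with multiplicity. A positive maximizer is therefore unique, nondegenerate, and the largest zero of $f'$.

The origin is a maximizer exactly when $K\le K_0$, where
$$1/K_0=\sup_{u>0}\,2(g(u)-g(0))/u^2\le1.$$
At $K=\cosh^2Y>3/2$ the linear coefficient above vanishes and the cubic one is negative. Hence $K_0<\cosh^2Y$, and the supremum is attained at some $u_0=K_0m_0>0$.

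It follows that $\mathcal M=\{0\}$ for $K<K_0$ and $\mathcal M=\{0,\pm m_0\}$ at $K_0$. For $K>K_0$ we have $\mathcal M=\{\pm m\}$, with $m>m_0$ because $f'(m_0)>0$. All these maxima are nondegenerate and lie in $(-1,1)$.

Using $m_0=g'(u_0)$ one finds
$$Q=\frac{m_0\tanh u_0}{2K_0}\,(u_0\coth u_0-2Y\tanh Y).$$
This is positive when $2Y\tanh Y\le1$, which includes $0.66\le Y\le0.77$. The pair $(u_0,1/K_0)$ solves $\psi=\partial_u\psi=0$, where $\psi(u,T)=Tu^2/2-g(u)+g(0)$. The Jacobian of this system has modulus $u_0^2\,\partial_u^2\psi/2\ne0$. So $Q$ is analytic in $Y$ and its zeros, if any, are isolated.

**2)** Next we coarse grain. Fix a reference coupling $K_1>0$. Let $\mathcal M$, $p_1=\max f$ and $W=p_1-f$ refer to $K_1$, so that $W(s)\ge c\operatorname{dist}(s,\mathcal M)^2$ on $[-1,1]$. We work in the *window* $|K-K_1|+|b|<\kappa$, and take $\rho=\kappa+R^{-1/2}$ small.

Constants $c,C$ depend only on $d,Y,K_1$. An event is *overwhelmingly likely* if it fails with probability $O(L^{-j})$ for every $j$, uniformly in the window.

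Divide $\Lambda$ into $V=L^d$ cubic *blocks* of $N=R^d$ sites. Blocks that touch, even at a corner, are adjacent. For a set $A$ of blocks, $|A|$ counts blocks, while $x\in A$ runs over sites.

Divide every block in the same way into rectangular *cells* with sides between $\sqrt R/2$ and $2\sqrt R$. Let $s_x$ be the average spin in the cell containing $x$. For any site $x$ and any union of cells $A$,
$$\Big|\sum_{y\in A}J_{xy}(\sigma_y-s_y)\Big|\le CR^{-1/2},\tag{1}$$
since only cells cut by the surface $|x-y|=R$ contribute.

Give a block $z$ the label $\omega(z)\in\mathcal M$ nearest to its magnetization. Define its excess free energy by
$$e(z)=\frac1N\sum_{x\in z}\Big(W(s_x)+\frac{K_1}4\sum_yJ_{xy}(s_x-s_y)^2\Big),\qquad e(A)=\sum_{z\in A}e(z).$$
Inside a block $J_{xy}\ge3^{-d}/N$, so the variance of $s$ over $z$ is at most $Ce(z)$. With the lower bound on $W$, this gives
$$\frac1N\sum_{x\in z}(s_x-\omega(z))^2\le Ce(z).\tag{2}$$

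Call $z$ *bad* if $e(z)\ge e_0$, and good otherwise. The total coupling between adjacent blocks is at least $6^{-d}N$. By (2), adjacent good blocks therefore have equal labels if the constant $e_0$ is small. Step 9 imposes one more smallness condition on $e_0$.

For $a\in\mathcal M$, define the log weight of a region with boundary value $a$:
$$\Phi_A^a=\frac K2\sum_{x,y\in A}J_{xy}(\sigma_x-a)(\sigma_y-a)+\sum_{x\in A}\Big((Ka+Y\tau_x+b)\sigma_x-\frac{Ka^2}2\Big).$$
Note that $\Phi^a_\Lambda=\Phi$. Use independent spins in the fields $K_1a+Y\tau_x$ as a trial state. The quadratic term then has nonnegative average, so
$$p_L\ge p_1-C\kappa.\tag{3}$$

For a function $F(\tau)$, write $X_F(A)=\mathbb E(F\mid\tau_A)-[F]$. On a cell $I$, the sum of $\exp(Y\sum\tau_x\sigma_x)$ over spins with average $s$ is at most
$$e^{-|I|K_1s^2}\prod_{x\in I}2\cosh(K_1s+Y\tau_x)\le\exp\Big(|I|\big(g(K_1s)-K_1s^2\big)+Y\Big|\sum_{x\in I}\tau_x\Big|\Big).$$
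There are $|I|+1$ values of $s$, and $[|\sum_I\tau_x|]\le|I|^{1/2}$. Put $F_*=Y\sum_I|\sum_{x\in I}\tau_x|$. For every set $U$ of blocks we obtain
$$\sum_{\sigma_U}\exp\sum_{x\in U}\Big(Y\tau_x\sigma_x+\frac{K_1s_x^2}2+W(s_x)\Big)\le\exp\big((p_1+C\rho)N|U|+X_{F_*}(U)\big).\tag{4}$$

**3)** We need some geometry on the torus of blocks, which we now regard as points. Scales $r,\ell\le L$ are powers of two, and an $r$-cube is a cube of the dyadic partition of side $r$. The boundary $\partial A$ consists of both points of every adjacent pair separated by $A$.

Let $A^r$ be the union of the $r$-cubes of which $A$ fills more than half. Then
$$|A\triangle A^r|\le Cr|\partial A|,\qquad\#\{\text{adjacent pairs of }r\text{-cubes separated by }A^r\}\le Cr^{1-d}|\partial A|.\tag{5}$$
Indeed, a shift of length at most $2r$ changes $A$ in at most $2r|\partial A|$ points. So $A$ separates at most $Cr^{d+1}|\partial A|$ pairs at distance at most $2r$. Each point of $A\triangle A^r$ lies in at least $r^d/2$ such pairs, and each separated pair of cubes supplies at least $r^{2d}/4$.

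Call a set $S$ *$D$-tight* if, for every $r$, it meets at most $D|S|/r$ of the $r$-cubes. The cubes it meets can be listed from the largest scale downwards, with $2^d$ bits per parent cube. For given $|S|=t\ge1$, the collection of $r$-cubes met therefore has at most
$$\exp(CDt/r)\tag{6}$$
possibilities, and only one if $r=L$.

The *width* of a set is its diameter plus one. A connected set $\gamma$ of width at least $r$ has at least $r/2$ points within distance $r$ of each of its points. It therefore meets at most $D_0|\gamma|/r$ of the $r$-cubes, for some $D_0=D_0(d)\ge16$.

For a set $G$, let $G_\ell$ be the union of its components of width at least $\ell$. There are only $V/r^d$ cubes of side $r$. Hence, for $D\ge D_0$,
$$|G_\ell|\ge V\ell^{1-d}/D\quad\Longrightarrow\quad G_\ell\text{ is }D\text{-tight}.\tag{7}$$

Now suppose that labels $\omega$ agree at adjacent points outside $G$. A component $\gamma$ of $G$ is *small* if its width is less than $L/4$. Its *hull* is $\gamma$ together with all it encloses. If the width is $w$, the hull has at most $w|\gamma|$ points. Two hulls are either nested, or disjoint and nonadjacent. The points outside a hull and adjacent to it form a connected set [13]. This set avoids $G$, so it carries a single *outer label*.

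A union $S$ of components is *closed* if all other components are small and their hulls avoid $S$. For example, $G_\ell$ is closed when $\ell\le L/4$. For closed $S$, define $\omega^S$ by overwriting each maximal hull of the other components with its outer label. Then $\omega^S=\omega$ on $S$. Adjacent points with different values of $\omega^S$ both lie outside the overwritten hulls, so at least one of them is in $S$.

**Lemma 1.** *Suppose that $|G_\ell|\le V\ell^{1-d}/D+o(L^{d-1})$, uniformly for $\ell\le L/4$. Then there is a label $a$ with the following property for each $\ell$. All but a fraction $4/(D\ell)+o(1)$ of the points either lie outside $G$ and have label $a$, or lie in a hull of width less than $\ell$ with outer label $a$.*

*Proof.* Take $S=G_{L/4}$, which has $o(L^{d-1})$ points. By (5) with $r=L$, one level set of $\omega^S$ has $V-o(V)$ points. Let $a$ be its label. The hulls of width at least $\ell$ cover at most $\sum_{\ell\le r<L/4}2r|G_r|$ points. Since $d\ge3$, this is at most $4V/(D\ell)+o(V)$. ∎

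**4)** Let $G$ be the $k_0$-neighborhood of the bad blocks, where $k_0$ is a constant fixed in step 7. Its components are the *contours*. We show that a family of contours can always be enlarged until the regions between them are almost pure.

**Lemma 2.** *Every closed $R$-tight union of contours lies in a closed $R$-tight union $S$ with the following property. For each $a$, the label $\omega$ differs from $a$ on at most a fraction $4/R$ of $A=\{z\notin S:\omega^S(z)=a\}$.*

*Proof.* Take $S$ maximal. For given $a$ and $\ell$, let $S'$ be the union of the contours in $A$ of width at least $\ell$. A contour enclosing one of these also belongs to $S'$, so $S\cup S'$ is closed.

Suppose that $|S'|>|A|\ell^{1-d}/R$. For $r\le\ell$, the set $S'$ meets at most $D_0|S'|/r$ of the $r$-cubes. For $r>\ell$, a cube that meets $S'$ but not $S$ has constant $\omega^S$, and so lies in $A$. There are at most $|A|/r^d\le R|S'|/r$ such cubes. Thus $S\cup S'$ is $R$-tight, contrary to maximality.

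Hence $|S'|\le|A|\ell^{1-d}/R$ for all $\ell$. The overwritten hulls in $A$ then cover at most $\sum_\ell2\ell^{2-d}|A|/R\le4|A|/R$ blocks. ∎

**5)** The random field gains little from regions with tight boundaries. Let $\mathcal A_t$ be the collection of sets $A$ whose boundary lies in some $R$-tight set of $t\ge1$ blocks.

**Lemma 3.** *We have $|\mathcal A_t|\le e^{CRt}$. Suppose that reversing one $\tau_x$ changes $F$ by at most $2Y$. Then it is overwhelmingly likely that $|F-[F]|\le\sqrt n\log L$ and*
$$|X_F(A)|\le C\sqrt{NR}\;t+C\sqrt n\,\log^2L\qquad\text{for all }t\text{ and all }A\in\mathcal A_t.$$

*Proof.* We first count the possible sets $A^r$. Put $r'=\min(r^{d-1},L)$. By (6), the $r'$-cubes meeting the tight set can be chosen in at most $\exp(CRtr^{1-d})$ ways. Together they contain at most $Rtr^{d^2}$ of the $r$-cubes.

Every adjacent pair of $r$-cubes separated by $A^r$ meets $\partial A$. So there are at most $u=3^dRtr^{d^2}$ candidate pairs. By (5), at most $v=Ctr^{1-d}$ of them occur. They can be chosen in at most $\lambda^{-v}e^{\lambda u}$ ways for any $0<\lambda\le1$, and we take $\lambda=r^{-d^2-d}$. The pairs determine $A^r$ up to complementation. The logarithm of the number of possible $A^r$ is thus at most
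$$H_r=CRt\,r^{1-d}\log(2r)+C.$$
The case $r=1$ gives the first claim.

Given $\tau_{A\cap A'}$, the difference $X_F(A)-X_F(A')$ is a centered function of $N|A\triangle A'|$ signs, each of which changes it by at most $2Y$. The bounded differences inequality [14] gives
$$\mathbb P\big(|X_F(A)-X_F(A')|>y\big)\le2\exp\Big(-\frac{y^2}{2Y^2N|A\triangle A'|}\Big).$$
This bounds $F-[F]$. It also bounds $X_F(A^L)$, since $A^L$ is empty or everything.

By (5), $|A^r\triangle A^{2r}|\le\min(Crt,V)$. A union bound now shows it is overwhelmingly likely that, for all $t$, $r$ and $A$,
$$|X_F(A^r)-X_F(A^{2r})|\le C\big(N\min(rt,V)(H_r+\log^2L)\big)^{1/2}.$$
The right side is at most $C\sqrt{NR}\,t\,r^{1-d/2}\sqrt{\log2r}+C\sqrt n\log L$. Sum over dyadic $r$. The first term is summable because $d\ge3$. ∎

**6)** We come to the substitute for symmetry. An almost pure region cannot have a larger pressure than the whole system, apart from a small surface term and a fluctuation of the kind just bounded.

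Fix $\delta>0$ and $a\in\mathcal M$, and put $P_A=\sum_{x\in A}(|s_x-a|-\delta)$. Let $Z_A^a$ be the sum of $\exp\Phi_A^a$ over spins in $A$ with $P_A\le0$.

**Lemma 4.** *For large $R$ there is a function $F_a$, satisfying the hypothesis of Lemma 3, such that for all $A$ and $\tau$,*
$$\log Z_A^a\le N|A|\,p_L+C(\delta+\rho)N|\partial A|+X_{F_a}(A).$$

*Proof.* Put $F_a=\log\sum_\sigma\exp(\Phi-\lambda P_\Lambda)$, with $\lambda\ge0$ chosen to minimize $[F_a]$. The minimum exists, because some configuration has $P_\Lambda<0$. Let $\mathbb E_\lambda$ be the joint average over fields and spins in this tilted model. Minimality gives $[F_a]\le np_L$ and $\mathbb E_\lambda P_\Lambda\le0$.

By invariance under block translations, $\mathbb E_\lambda\sum_{x\in z}|s_x-a|\le\delta N$ in every block. Let $A'$ be the complement of $A$. Using (1),
$$\Delta:=\mathbb E_\lambda\sum_{x\in A}\Big|\sum_{y\in A'}J_{xy}(\sigma_y-a)\Big|\le C(\delta+\rho)N|\partial A|.$$

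Apply the Gibbs variational principle to $F_a$ with a product of two trial states. On $A$, take the Gibbs state of $\Phi^a_A-\lambda P_A$, whose partition function is at least $Z^a_A$. On $A'$, take the law of $\sigma_{A'}$ under $\mathbb E_\lambda$, conditioned on $\tau_{A'}$ *only*. After averaging over $\tau_{A'}$, the interaction between $A$ and $A'$ costs at most $2K\Delta$. Hence
$$\mathbb E(F_a\mid\tau_A)\ge\log Z^a_A+\mathbb E_\lambda(\Phi^a_{A'}-\lambda P_{A'})+\operatorname{Ent}(\sigma_{A'}\mid\tau_{A'})-2K\Delta,\tag{8}$$
where Ent is the conditional Shannon entropy under $\mathbb E_\lambda$.

By translation invariance, the second term on the right is at least $(|A'|/V)\,\mathbb E_\lambda(\Phi-\lambda P_\Lambda)-K\Delta$.

For the third term we use Shearer's inequality [15]: if a family of sets covers each variable $k$ times, their entropies sum to at least $k$ times the total entropy. The $V$ translates of $A'$ cover each block $|A'|$ times, so
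$$\operatorname{Ent}(\sigma_{A'}\mid\tau_{A'})\ge\operatorname{Ent}(\sigma_{A'}\mid\tau)\ge\frac{|A'|}V\operatorname{Ent}(\sigma\mid\tau).$$
Finally, $[F_a]=\mathbb E_\lambda(\Phi-\lambda P_\Lambda)+\operatorname{Ent}(\sigma\mid\tau)$. The right side of (8) is therefore at least $\log Z_A^a+(|A'|/V)[F_a]-3K\Delta$. Rearranging proves the lemma. ∎

**7)** We can now carry out the Peierls argument. Put $t_0=L^{d/2}\log^3L$, and note that $t_0=o(L^{d-1})$.

**Lemma 5.** *If $\rho$ is small enough, it is overwhelmingly likely that every closed $R$-tight union of contours has fewer than $t_0$ blocks.*

*Proof.* Suppose that a configuration has such a union with at least $t_0$ blocks. Enlarge it to the set $S$ of Lemma 2, and put $t=|S|$. Let $S_j$ be the $j$-neighborhood of the bad blocks in $S$, so that $S_{k_0}=S$. Then
$$e(S_0)\ge e_0(2k_0+1)^{-d}t,\qquad e(S)\le Ct.$$

Let $C_1$ be $K_1/2$ times the constant in (2). The ratio $e(S)/e(S_0)$ is bounded by a polynomial in $k_0$. Fix $k_0$ so large that this bound is less than $(1+1/(2C_1))^{k_0}$. Then some $j<k_0$ satisfies
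$$C_1\,e(S_{j+1}\setminus S_j)\le\tfrac12e(S_j).\tag{9}$$

Put $A_a=\{z\notin S_j:\omega^S(z)=a\}$. These sets are mutually nonadjacent and belong to $\mathcal A_t$. *Keep* $A_a$ if $\sum_{x\in A_a}|s_x-a|\le\delta N|A_a|$, and discard it otherwise.

Take $R\ge16/\delta$. By Lemma 2, blocks with the wrong label contribute at most $\delta N|A_a|/2$ to this sum. By (2) and the Schwarz inequality, a discarded set therefore has $e(A_a)\ge c\delta^2|A_a|$. Let $U\in\mathcal A_t$ be the complement of the kept sets. It consists of $S_j$ and the discarded sets, so
$$e(U)\ge c(t+\delta^2|U|).\tag{10}$$

With sums over $a$ restricted to kept sets, we have the identity
$$\Phi=\sum_a\Phi^a_{A_a}+\sum_{x\in U}(Y\tau_x+b)\sigma_x+K\Gamma(\sigma),$$
$$\Gamma(v)=\tfrac12\sum_{x,y\in U}J_{xy}v_xv_y+\sum_a\sum_{x\in A_a,\,y\in U}J_{xy}\big(v_xv_y-av_x+\tfrac12a^2\big).$$
By (1), replacing $K\Gamma(\sigma)$ with $K_1\Gamma(s)$ and dropping the displayed $b$ costs at most $C\rho N|U|$.

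The last bracket in $\Gamma$ equals $\frac12\big(v_y^2-(v_x-v_y)^2+(v_x-a)^2\big)$. Blocks of $A_a$ adjacent to $U$ lie in $S_{j+1}\setminus S_j$ and have label $a$. Thus (2) gives
$$K_1\Gamma(s)\le\sum_{x\in U}\Big(\frac{K_1s_x^2}2+W(s_x)\Big)-Ne(U)+C_1Ne(S_{j+1}\setminus S_j).\tag{11}$$
By (9) and (10), the last two terms total at most $-cN(t+\delta^2|U|)$.

Fix $t$ and the kept sets. Our upper bound on $e^\Phi$ now factorizes over $U$ and the $A_a$. Sum it using (4), (3) and Lemma 4. The logarithm of the total weight is at most
$$np_L-cN(t+\delta^2|U|)+C\rho N|U|+C(\delta+\rho)Nt+X_{F_*}(U)+\sum_aX_{F_a}(A_a).$$
The constants here do not depend on $\delta$. Choose $\delta$ small, and then $\rho$ small compared with $\delta^2$. This absorbs the two deterministic error terms.

Since $N=R^d\gg R$ and $t\ge t_0$, Lemma 3 absorbs the random terms, as well as the $e^{CRt}$ choices of kept sets. The configurations in question thus have total weight at most $\sum_{t\ge t_0}\exp(np_L-cNt)$. This is overwhelmingly small compared with $Z\ge\exp(np_L-\sqrt n\log L)$. ∎

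**8)** It follows that the system is never a macroscopic mixture of phases.

**Lemma 6.** *If $\rho$ is small enough, it is overwhelmingly likely that, for some $a\in\mathcal M$, all but $5V/R$ blocks have label $a$ and*
$$|M-a|+|B-a^2|+|E-E(a)|\le C\sqrt\rho.$$

*Proof.* By (7) and Lemma 5, $|G_\ell|\le V\ell^{1-d}/R+t_0$ for all $\ell\le L/4$. Lemma 1, with $\ell=1$, gives the first claim.

Next take $U=\Lambda$ in (11), in which case its last term is absent. With (3) and (4), this shows that $e(\Lambda)\le C\rho V$ is overwhelmingly likely. Hence $\sum_x(s_x-a)^2\le C\rho n$, which together with (1) controls $M$ and $B$.

On this event the quadratic term of $\Phi^a_\Lambda$ is $O(\rho n)$. We may also assume that $|\sum\tau_x|\le\rho n$ and $\log Z\ge n(p_1-C\rho)$. There $\mathbb P$ is at most $e^{C\rho n}$ times the joint law with independent spins in the fields $K_1a+Y\tau_x$. Under that law, the $\tau_x\sigma_x$ are independent with mean $q(a)$. Hoeffding's inequality then puts their average within $C\sqrt\rho$ of $q(a)$, which controls $E$. ∎

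We turn to Theorem 1, with $\varepsilon$ small. Cover $[1/2,K_{\max}]$ by finitely many windows in which Lemma 6 has error at most $\varepsilon/2$ for large $R$. Include a window of radius $\kappa_0\le\varepsilon$ centered at $K_0$, and windows centered at $K_0\pm\kappa_0/2$.

By convexity and the exponential Chebyshev inequality, $B$ lies asymptotically between $2\partial_K^-p$ and $2\partial_K^+p$, in probability. Likewise $|M|\le m_s+o(1)$ at $b=0$.

Wherever $2\partial_Kp(K,0)$ exists in our interval, it is therefore at most $\varepsilon/2$ or at least $m_0^2-\varepsilon/2$. The first alternative holds near $K_0-\kappa_0/2$, and the second near $K_0+\kappa_0/2$. Being monotone, the derivative jumps across the gap at a single point $K_c$ in between.

With probability tending to one, the label in Lemma 6 is then $0$ for $K<K_c$ and nonzero for $K>K_c$. This proves the claims about the energy. It also gives $m_s\ge m_0-\varepsilon$ above $K_c$. The same bound holds at $K_c$, because $m_s=\inf_{b>0}(p(K,b)-p(K,0))/b$ is upper semicontinuous.

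**9)** It remains to show that $m_s$ is exactly zero for $K<K_c$. For $K<1$ this follows from Dobrushin's uniqueness criterion.

Otherwise $K$ lies in a window with $0\in\mathcal M$, so that $K_1<\cosh^2Y$. By upper semicontinuity of $\partial_K^+p$, the label is still $0$, with probability tending to one, in a small field $\pm b$.

We use the two replica representation of [16]. Take the same $\tau$ and independent replicas $\sigma,\sigma'$ in the fields $b$ and $-b$. Whenever $\sigma_x=\sigma_y=-\sigma'_x=-\sigma'_y$, open the bond $xy$ with probability $1-e^{-4KJ_{xy}}$.

On the disagreement set, $\sigma$ is an Ising model with couplings $2KJ_{xy}$ and field $2b$, and these are its Fortuin–Kasteleyn bonds. Let $n_x$ be the size of the cluster of $x$, with $n_x=0$ if the replicas agree at $x$. Symmetry of the field distribution gives
$$[\langle M\rangle_b]=\frac1n\sum_x\mathbb E\tanh(2bn_x).\tag{12}$$

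Call a site $x$ *calm* if $|\sum_yJ_{xy}\sigma_y|\le\epsilon_1$ in both replicas. Group the blocks into $k$-cubes, called *boxes*, where $k$ is a power of two of order $\log^2R$. *Mark* a box if an open self-avoiding path of $k$ calm sites starts in it.

Fix $\tau$ and $j$ boxes at mutual distance at least three. Prescribe a path from each box, and a sign for each path. These paths do not interact with one another. Condition on the spins off the paths. If calmness is possible, every field on a path is within $C(\epsilon_1+\kappa+k/N)$ of $\pm Y$, whatever the other path spins are.

By successive conditioning, each site on a path contributes a factor at most $\frac14\operatorname{sech}^2Y+C(\epsilon_1+\kappa+k/N)$. Each bond contributes at most $4KJ_{xy}$. Since $K_1\operatorname{sech}^2Y<1$, we can fix $\epsilon_1$, and take $\rho$ small, so that summing over paths gives
$$\mathbb P(\text{all }j\text{ boxes are marked})\le\pi_R^{\,j},\qquad\pi_R=2k^dN\vartheta^{k-1},$$
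with a constant $\vartheta<1$. Thus $\pi_R\to0$ as $R\to\infty$.

A given set of $t$ boxes is at least half marked with probability at most $2^t\pi_R^{\,t/(2\cdot5^d)}$. By (6), for large $R$, it is overwhelmingly likely that no $D_0$-tight set of at least $t_0$ boxes is half marked.

Call a box *rough* if it or an adjacent box meets a contour of either replica. Let $G'$ be the set of rough or marked boxes, on the torus of $V'=(L/k)^d$ boxes. We claim that, for $\ell\le L/(4k)$,
$$|G'_\ell|\le V'\ell^{1-d}/D_0+4\cdot3^dt_0.\tag{13}$$

Otherwise $G'_\ell$ is $D_0$-tight by (7), so at least half of it is rough. For one replica, the union $S$ of the contours inside $G'_\ell$ then has at least $|G'_\ell|/(4\cdot3^d)\ge t_0$ blocks. Any other contour lies in a component of $G'$ of width less than $\ell$, and cannot enclose a wider component. So $S$ is closed.

For $r\ge k$, the set $S$ meets at most $D_0k|G'_\ell|/r$ of the $r$-cubes of blocks. For $r<k$ it meets at most $|S|$. It is thus $Ck$-tight, and hence $R$-tight. This contradicts Lemma 5 and proves (13).

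Apply Lemma 1 to $G'$, labeling each box outside $G'$ by its pair of replica labels. The label $a$ of that lemma occupies a fraction at least $3/4-o(1)$ of the boxes, so it is $(0,0)$.

Consider a box outside $G'$ with this label. By (1) and (2), all sites within distance $(k-1)R$ of it are calm, provided $e_0$ was chosen small compared with $\epsilon_1^2$. The box is unmarked, so every cluster meeting it has diameter at most $2kR$. A cluster that leaves a hull with outer label $(0,0)$ must meet such a box.

Therefore $n_x\le C(\ell kR)^d$ for all but a fraction $4/(D_0\ell)+o(1)$ of the sites. By convexity and (12),
$$m_s\le\liminf_{L\to\infty}[\langle M\rangle_b]\le\frac4{D_0\ell}+Cb(\ell kR)^d.$$
Let $b\downarrow0$ and then $\ell\to\infty$. This completes the proof of Theorem 1. ∎

**10)** Finally we prove Theorem 2. By step 8, the interval defining $\Delta_L$ shrinks to $K_c$. So Lemma 6 applies there with $\mathcal M=\{0,\pm m_0\}$.

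The upper bounds follow from a $\pm h$ version of the Schwartz–Soffer inequality [17]. Put
$$D_y=\langle M\mid\sigma_y=1\rangle-\langle M\mid\sigma_y=-1\rangle.$$
This does not depend on $\tau_y$, and it is nonnegative by the FKG inequality. The covariance of $M$ and $\sigma_y$ is at most $D_y/2$. Changing $\tau_y$ from $-1$ to $1$ raises $\langle M\rangle$ by at least $cD_y$, because the field from the other spins is at most $K$ in modulus. Hence
$$[\chi]\le C\Big[\langle M\rangle\sum_y\tau_y\Big]\le C[\chi_{\rm dis}]^{1/2}\le C\sqrt n.\tag{14}$$

Since $\chi\le Kn$, we get $[\chi^j]\le C^jn^{j-1/2}$. At $K_L$ we also get
$$[\langle M\rangle^2]=[\langle M^2\rangle]-O(n^{-1/2})\ge c,$$
which proves the claims about $[|\langle M\rangle|]$ and $[\chi_{\rm dis}]$.

For large $C$, both functions $CM\pm E$ are increasing in the spins. The FKG inequality then gives $\operatorname{Var}E\le C^2\operatorname{Var}M$, and the same holds for $B$. By (14),
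$$[\mathcal C]\le C\sqrt n,\qquad\frac d{dK}[\langle B\rangle]\le C\sqrt n.$$
Across the interval defining $\Delta_L$, the average $[\langle B\rangle]$ changes by $m_0^2/2-O(\sqrt\rho)$. So $\Delta_L\ge c/\sqrt n$.

For the opposite bound, put
$$F=\log\frac{Z(B\ge2m_0^2/3)}{Z(B\le m_0^2/3)}.$$
Then $dF/dK\ge nm_0^2/6$. Reversing one $\tau_x$ changes $F$ by at most $4Y$, so its variance over the disorder is at most $Cn$.

Let $w(\tau)$ be the thermal probability of being ordered. By Lemma 6, $w=1/(1+e^{-F})+o(1)$ in probability. If $1/4\le[w]\le3/4$, each of the events $F\ge-C$ and $F\le C$ has probability at least $c$. Chebyshev's inequality then gives $|[F]|\le C\sqrt n$. Thus $\Delta_L\le C/\sqrt n$.

At $K_L$ we have $[w]=1/2$, and we claim that
$$\mathbb P(c\le w\le1-c)\ge c/\sqrt n.\tag{15}$$
This is immediate if $\mathbb P(1/4\le w\le3/4)\ge1/6$. Otherwise $\{w\ge1/2\}$ and its complement both have probability at least $1/6$. By Harper's isoperimetric theorem [18], such a subset of $\{\pm1\}^n$ has a vertex boundary of probability at least $c/\sqrt n$. Reversing one sign changes $\log(w/(1-w))$ by at most $4Y$, so (15) follows.

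For all but a negligible fraction of the samples in (15), the conclusion of Lemma 6 has thermal probability $1-o(1)$. Both phases then carry thermal weight at least $c$. So $\chi\ge cn$ in these samples. If $Q\ne0$ and $\sqrt\rho$ is small compared with $|Q|$, then $\mathcal C\ge cn$ as well. This gives $[\chi^j]\ge c^jn^{j-1/2}$ and $[\mathcal C]\ge c\sqrt n$. ∎

In summary, the first order transition predicted by mean field theory for $\pm h$ fields does occur in three dimensions with interactions of finite range. The transition of the three dimensional RFIM is therefore not always continuous. The dimension cannot be lowered, by [3].

The exponents $\beta=0$, $\bar\eta=1$ and $\eta=1/2$, compatible with the data of [5], are exact at this transition. The relations $\bar\eta=2\eta$, $2-\alpha=(d-\theta)\nu$ and $\zeta=6-\bar\eta-\eta$ hold exactly; the last two could not be confirmed in [5]. When $Q\neq0$ the jump comes with a latent heat. The averaged specific heat nevertheless grows only as $L^{d/2}$, not as $L^d$, because only a fraction of order $L^{-d/2}$ of the samples is at coexistence.

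We have not computed how large $R$ must be, and the theorems do not cover nearest neighbor interactions. They are compatible with a continuous transition in that case [6]. If that transition is continuous, then the order depends on the range of the interaction.

**References**

[1] J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985); J. Bricmont and A. Kupiainen, *ibid.* **116**, 539 (1988).

[2] J. Ding and Z. Zhuang, Commun. Pure Appl. Math. **77**, 37 (2024).

[3] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[4] A. Aharony, Phys. Rev. B **18**, 3318 (1978).

[5] H. Rieger and A. P. Young, J. Phys. A **26**, 5279 (1993).

[6] N. G. Fytas and V. Martín-Mayor, Phys. Rev. Lett. **110**, 227201 (2013). For $\pm h$ fields see N. G. Fytas, A. Malakis and K. Eftaxias, J. Stat. Mech. P03015 (2008).

[7] J. L. Lebowitz, A. Mazel and E. Presutti, J. Stat. Phys. **94**, 955 (1999); M. Biskup, L. Chayes and N. Crawford, arXiv:math-ph/0501067.

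[8] Y. Chen, J. Zhou, R. Liu and H.-J. Zhou, arXiv:2507.11445; B. Jahnel, D. Kamecke and C. Külske, arXiv:2605.18744.

[9] M. Zahradník, in *Phase Transitions: Mathematics, Physics, Biology*, ed. R. Kotecký (World Scientific, 1993); A. Bovier and C. Külske, "Coarse-graining techniques for (random) Kac models," in *Interacting Stochastic Systems* (Springer, 2005).

[10] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[11] J. Chalker, J. Phys. C **16**, 6615 (1983); D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[12] I. Dayan, M. Schwartz and A. P. Young, J. Phys. A **26**, 3093 (1993); A. Maiorano, V. Martín-Mayor, J. J. Ruiz-Lorenzo and A. Tarancón, arXiv:0705.1517. The finite size bound $\nu\ge2/d$ is due to J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[13] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

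[14] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[15] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A **43**, 23 (1986).

[16] L. Chayes, J. Machta and O. Redner, J. Stat. Phys. **93**, 17 (1998).

[17] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[18] L. H. Harper, J. Combin. Theory **1**, 385 (1966).

**Table 1.** Finite size scaling exponents, defined by $\Delta_L\sim L^{-1/\nu}$, $[\mathcal C]\sim L^{\alpha/\nu}$, $[|\langle M\rangle|]\sim L^{-\beta/\nu}$, $[\chi]\sim L^{2-\eta}$, $[\chi_{\rm dis}]\sim L^{4-\bar\eta}$ and $[\chi^2]\sim L^\zeta$. Our $\nu$ describes the rounding of the transition, and our $\alpha$ assumes $Q\ne0$. The last column gives the nearest neighbor estimates of [5] at $h/T=0.35$, where $\nu$ was fitted to the shift of the specific heat peak.

| Exponent | Theorem 2, $d\ge3$ | Theorem 2, $d=3$ | Ref. [5] |
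|---|---|---|---|
| $\nu$ | $2/d$ | $2/3$ | $1.6\pm0.3$ |
| $\alpha$ | $1$ | $1$ | $-1.0\pm0.3$ |
| $\beta$ | $0$ | $0$ | $0$ |
| $\eta$ | $2-d/2$ | $1/2$ | $0.56\pm0.03$ |
| $\bar\eta$ | $4-d$ | $1$ | $1.00\pm0.06$ |
| $\theta=2-\bar\eta+\eta$ | $d/2$ | $3/2$ | $1.6\pm0.1$ |
| $\zeta$ | $3d/2$ | $9/2$ | $3.8\pm0.1$ |
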